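\documentclass[onecolumn,amsmath,amssymb,aps,pre]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The degeneracy of the action for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the probability of each individual value of the action of the degree field, along the evolution paths of the giant component of a uniform random graph with $n$ vertices. For every fixed mean degree above the percolation threshold, we prove that these probabilities follow a Gaussian curve on the even integers, and we give its mean and variance in closed form. We also prove that, on the paths with the most degenerate action, the degree variance is normally distributed around its ensemble value. For denser graphs we find that the Gaussian is multiplied by a Jacobi theta function. This factor tends to one if and only if the number of missing edges is much larger than $n^{4/3}$. Closer to the complete graph the action splits into narrow, equally spaced bands, although coarse histograms remain Gaussian, and its largest degeneracy exceeds the Gaussian prediction by a diverging factor.
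\end{abstract}

\maketitle

We study how many evolution paths of a random graph share one value of the physical action. The question arises in discrete models of emergent spacetime. Kleftogiannis and Amanatidis \cite{KA} regarded the degree as a scalar field and sampled its action on the giant component of graphs with $3000$ vertices. They observed Gaussian histograms, identified the classical evolution with the most degenerate value of the action, and found that the paths with this value are balanced between regular and irregular structures. Degeneracies refer to single values of the action, so a central limit theorem does not determine them. We prove the local limit theorem that does.

On the whole graph the action is the sigma index \cite{Gutman}. It is a combination of subgraph counts, whose central limit theory is due to Janson and others \cite{Janson,JLR}. Central limit theorems for the giant component with given degrees appear in \cite{BR,Janson2}. Local limit theorems are known for the size of the giant component \cite{PW} and for triangle and clique counts \cite{GK,Berkowitz}, recently also in sparse graphs \cite{AM,CHZ}. The closest work is that of Sah and Sawhney \cite{SS}, who treat a general class of graph polynomials when the edge density stays away from $0$ and $1$. The action of a single configuration belongs to this class, and we claim no novelty for its local law at such densities. Oscillations of theta function type were found earlier for counts of arithmetic progressions \cite{BSS,SS}. We take the Fourier approach and the decoupling step from these works. To our knowledge, the local laws at densities tending to $0$ or $1$, their validity on the giant component, the threshold $n^{4/3}$ and the laws conditioned on the action are new.

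We consider the uniform random graph $G(n,m)$ with $n$ vertices and $m$ edges, and we write
\begin{equation}
N=\binom n2,\qquad p=\frac mN,\qquad q=1-p,\qquad \lambda=npq .
\end{equation}
The degree field is $\phi_v=d_v-2m/n$, where $d_v$ is the degree of the vertex $v$. For any graph $H$ let
\begin{equation}
S(H)=\sum_{uv\in E(H)}(d_u-d_v)^2 .
\end{equation}
This number is even, since modulo $2$ it equals $\sum_v d_v^2\equiv\sum_v d_v$. The action of a configuration $G$ is $S=S(\cC)$, where $\cC$ is its largest component, with ties broken by the smallest label. We also put $S_{\rm out}=S(G)-S$ and $Q=\sum_{v=1}^n\phi_v^2$, so that $Q/n$ is the degree variance of the whole graph.

We use the evolution of \cite{KA}, in which the number of edges drops by one at each step and the configuration is drawn afresh. A path is thus a sequence of independent graphs $G_\ell\sim G(n,m-\ell)$, $\ell=0,\dots,T$, with $T\ge0$ fixed. We denote by $\cS$ and $\cQ$ the sums of $S$ and $Q$ along the path, and by $\cV$ the path average of the degree variance of $\cC$. All paths are equally likely, so the degeneracy of a value $s$ is $\Prob(\cS=s)$ times the number of paths. Below $s$ is always even, $g$ is the standard normal density, and $z=(s-\E\cS)/\sigma$, with $\sigma$ specified in each theorem. Our first result covers the sparse supercritical graphs.

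\medskip
\noindent\textbf{Theorem 1.} \emph{Let $2m/n\to c>1$. Let $\eta\in(0,1)$ solve $\eta=e^{-c(1-\eta)}$, and put $\mu=c\eta$, $I=3\eta\mu^2/(1-\mu)$ and $\Lambda(x)=2x^2(x^2+10x+1)$. Then $\E\cS\sim(T+1)n\bar s(c)$ and $\sigma^2:=\Var\cS\sim(T+1)n\gamma^2$, where}
\begin{equation}
\bar s(c)=c^2(1-\eta^3),\qquad
\gamma^2=\Lambda(c)-\eta\Lambda(\mu)+(6c^2-3\mu^2)I+(c-1)I^2-2c\,\bar s'(c)^2>0 .
\label{constants}
\end{equation}
\emph{Uniformly in $s$,}
\begin{equation}
\Prob(\cS=s)=\frac2\sigma\,[\,g(z)+o(1)\,].
\label{gauss}
\end{equation}
\emph{There are numbers $\nu_n\to c(1+\eta-c\eta)$ such that $\big((\cS-\E\cS)/\sigma,\ \sqrt n(\cV-\nu_n)\big)$ converges in law to a centered Gaussian pair $(X,Y)$. If $z\to z_0$, the law of $\sqrt n(\cV-\nu_n)$ given $\cS=s$ converges to the law of $Y$ given $X=z_0$. Every most degenerate value has $z\to0$, so there the limit is normal with mean zero and variance $\Var Y-\Cov(X,Y)^2$.}
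\medskip

The last statement is the precise form of the balance seen in \cite{KA}. The most degenerate paths are centered at the ensemble value $\nu_n$, around which the limiting fluctuations of all paths are symmetric.

For denser graphs the result involves a second scale. Let $\cM$ be the sum of $\sum_vd_v^2$ along the path, an even integer that differs from $\cQ$ by a constant. Define
\begin{equation}
a=(n-2)p+1,\qquad \sigma_Q^2=2(T+1)n\lambda^2,\qquad \tau^2=8(T+1)n\lambda^3,\qquad \zeta=\E\cS-a\,\E\cM,
\end{equation}
and the theta function
\begin{equation}
\Theta(s)=\sum_{j\in\mathbb Z}e^{-\pi^2j^2\tau^2/(2a^2)}\cos\frac{\pi j(s-\zeta)}a
=\frac{2a}\tau\sum_{k\in\mathbb Z}g\Big(\frac{s-\zeta-2ak}\tau\Big).
\label{theta}
\end{equation}
The two forms agree by Poisson summation. The maximum of $\Theta$ is $\Theta_*=\Theta(\zeta)$, which is of order $1+a/\tau$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $m/n\to\infty$ and $(N-m)/n\to\infty$, and put $\sigma=a\sigma_Q$. Then $\E\cS\sim(T+1)n^3p^2q$, and $(\cS-\E\cS)/\sigma$ is asymptotically standard normal. Uniformly in $s$,}
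\begin{equation}
\Prob(\cS=s)=\frac2\sigma\,[\,g(z)\,\Theta(s)+o(\Theta_*)\,].
\label{main}
\end{equation}
\emph{The Gaussian law, Eq.~(\ref{gauss}), holds if and only if $(N-m)/n^{4/3}\to\infty$. Every most degenerate value has $z\to0$ and probability $(1+o(1))\sqrt{2/\pi}\,\Theta_*/\sigma$. Given that $\cS$ takes such a value, $(\cQ-\E\cQ)/\sigma_Q$ tends to zero in probability, although without conditioning it is asymptotically standard normal.}
\medskip

The second form in Eq.~(\ref{theta}) describes bands of width $\tau$ and spacing $2a$. If the number of missing edges is $\bar m=N-m=o(n^2)$, then $a\sim n$ and
\begin{equation}
\frac{\tau^2}{a^2}\sim 64(T+1)\frac{\bar m^3}{n^4}.
\label{ratio}
\end{equation}
For $n\ll\bar m\ll n^{4/3}$ the bands are therefore separated. The largest degeneracy then exceeds the Gaussian prediction by the factor $\Theta_*\sim n^2/\sqrt{32\pi(T+1)\bar m^3}$.

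We now turn to the proofs. We first obtain central limit theorems, and then bound the characteristic function at all remaining frequencies. Throughout, $np\ge1+\epsilon$ for a fixed $\epsilon>0$, and $\lambda$ is bounded below. The letters $b$ and $C$ denote positive constants that may change from line to line. A quantity is called negligible if it is $O(n^{-K})$ for every $K$, and an event is negligible if its probability is.

The graph $G(n,m)$ is the binomial graph $G(n,p)$ conditioned on having $m$ edges, which has probability at least $b/\sqrt{Npq}$. So negligible events of $G(n,p)$ are negligible in $G(n,m)$. A binomial variable with at least $N/4$ trials has point probabilities at most $C/\sqrt{Npq}$. Hence, if $f\ge0$ depends only on a fixed set of at most $3N/4$ vertex pairs,
\begin{equation}
\E_{G(n,m)}f\le C\,\E_{G(n,p)}f .
\label{transfer}
\end{equation}
We use two standard facts about $G(n,p)$, valid for every small enough $b_0>0$ \cite{AS,OConnell}. Except with probability $O(e^{-bn})$, exactly one component has more than $b_0n$ vertices. Also, a given vertex lies in a component of size $k\le b_0n$ with probability at most $Ce^{-bk}$. Both facts pass to $G(n,m)$, the second by applying Eq.~(\ref{transfer}) to each possible vertex set of the component.

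\medskip
\noindent\textbf{Lemma 1.} \emph{Let $2m/n\to c>1$, and let $F$ be a fixed linear combination of $S$, $|\cC|$, $\sum_{v\in\cC}d_v$ and $\sum_{v\in\cC}d_v^2$. Then $\Var F/n$ converges, and $(F-\E F)/\sqrt n$ is asymptotically normal with the limiting variance. Moreover, $\Var S_{\rm out}\le Cm$ whenever $(1+\epsilon)/n\le p\le1/2$.}
\medskip

\noindent\emph{Proof.} We use a martingale with locally determined increments, in the spirit of \cite{PY}. Add the edges in uniformly random order, giving $G^0\subset\dots\subset G^m=G$, and let $F_k=\E[F(G)\mid G^k]$. Write $\nabla_eF(G)=F(G+e)-F(G)$, and let $f_k(e)$ be the value of $F_k$ when the $k$th edge is $e$. For distinct non-edges $e,e'$ of $G^{k-1}$,
\begin{equation}
f_k(e)-f_k(e')=\frac{N-m}{N-k}\,\E\big[\nabla_eF(G')-\nabla_{e'}F(G')\mid G^{k-1}\big],
\label{increment}
\end{equation}
because the outcomes containing both $e$ and $e'$ cancel. Here the completion $G'$ is $G^{k-1}$ plus $m-k$ uniformly chosen non-edges other than $e,e'$. When $e,e'$ are uniform, $G'$ has the law of $G(n,m-1)$ and $e,e'$ are uniform non-edges of it.

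Let $k_e$ be the total size of the components of $G'$, other than the largest, that meet $e$. Let $n_e$ be the number of vertices within distance two of $e$. Outside a negligible event, the largest component of $G'+e$ contains that of $G'$, and then
\[
|\nabla_eF|\le C(n_e+k_e)^4,\qquad |\nabla_eS_{\rm out}|\le Ck_e^4 .
\]
On the negligible event both are $O(n^4)$. All moments of $k_e$ are bounded, and so are those of $n_e$ when $np$ is bounded. By Eq.~(\ref{increment}) and Jensen's inequality, the martingale increments have bounded moments in both cases of the lemma. This proves $\Var S_{\rm out}\le Cm$, and it gives Lyapunov's condition for $F$.

The conditional variance of $F_k-F_{k-1}$ is $V_k=\frac12\E[(f_k(e)-f_k(e'))^2\mid G^{k-1}]$, with $e,e'$ independent and uniform. By Eq.~(\ref{increment}), $V_k$ is an average over one choice of $(e,e')$ and two independent completions. Likewise $V_k^2$ is an average over two choices and four completions. Let $k/m\to r\in(0,1)$, and color the edges of $G^{k-1}$ and of the completions by their origin. The neighborhoods of the eight endpoints converge to independent colored Poisson branching trees. In each completion, a given vertex lies in the largest component exactly when its component has more than $L$ vertices, up to an error of probability $Ce^{-bL}+o(1)$. So every $\nabla_eF$ is determined by a bounded neighborhood of $e$, up to an arbitrarily small probability. With the moment bounds, this gives $\E V_k\to V(r)$ and $\E V_k^2\to V(r)^2$ for a deterministic $V(r)$. By bounded convergence, $m^{-1}\sum_kV_k\to\int_0^1V(r)\,dr$ in $L^1$. The martingale central limit theorem \cite{HH} completes the proof. \hfill$\square$
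\medskip

To treat denser graphs we expand the action in the variables $B_{uv}=A_{uv}-p$ for $u\ne v$, where $A$ is the adjacency matrix. Since $\phi_v=\sum_uB_{uv}$ and $\sum_v\phi_v=0$,
\begin{equation}
S(G)=npQ+\sum_v\phi_v^3-2\sum_{u<v}B_{uv}\phi_u\phi_v .
\label{cubic}
\end{equation}
For a graph $H$ let $\chi_H$ be the sum of $\prod_{e}B_e$ over all copies of $H$ in the complete graph. We write $\wedge$ and $\sqcap$ for the paths with two and three edges, $\star$ for the star with three edges, and $\triangle$ for the triangle. Using $B_e^2=pq+(q-p)B_e$ and $\sum_eB_e=0$, we get
\begin{align*}
Q&=2Npq+2\chi_\wedge,\\
\textstyle\sum_v\phi_v^3&=2Npq(q-p)+6(q-p)\chi_\wedge+6\chi_\star,\\
\textstyle\sum_{u<v}B_{uv}\phi_u\phi_v&=Npq(q-p)+2(q-p)\chi_\wedge+\chi_\sqcap+3\chi_\triangle .
\end{align*}
As $a=np+q-p$, this gives the exact identity
\begin{equation}
S(G)=aQ-2Npq(q-p)+6\chi_\star-2\chi_\sqcap-6\chi_\triangle .
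\label{decomp}
\end{equation}
The bands come from the first term, since $Q$ changes in steps of two. The last three terms give them their width. Let $\hat\cQ=\cQ-\E\cQ$ and $\hat{\mathcal R}=\cS-\E\cS-a\hat\cQ$.

\medskip
\noindent\textbf{Lemma 2.} \emph{If $\lambda\to\infty$, then $(\hat\cQ/\sigma_Q,\hat{\mathcal R}/\tau)$ converges in law to a pair of independent standard normal variables, and $\E\cS\sim(T+1)n^3p^2q$.}
\medskip

\noindent\emph{Proof.} We use Janson's theorem \cite{Janson}, see also Sec.~6.4 of \cite{JLR}. In $G(n,p)$ with $p\le1/2$ and $np\to\infty$, the variables $\chi_H$ of finitely many non-isomorphic trees, divided by their standard deviations, converge to independent standard normal variables. Taking complements only changes signs, so $p>1/2$ is covered as well. The variances of $\chi_\wedge,\chi_\star,\chi_\sqcap,\chi_\triangle$ are asymptotically $n\lambda^2/2$, $n\lambda^3/6$, $n\lambda^3/2$ and $\lambda^3/6$.

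We pass to $G(n,m)$ by Janson's stopping argument, with $p\le1/2$. Give the pairs independent uniform labels in $[0,1]$. Let $\chi_H(r)$ be computed in the graph of labels at most $r$, with $r$ in place of $p$, and let $H$ have $v_H$ vertices and $e_H$ edges. Then $(1-r)^{-e_H}\chi_H(r)$ is a martingale, with second moment proportional to $(r/(1-r))^{e_H}$. At the $m$th smallest label $r_*$ the graph is $G(n,m)$, and $r_*-p=O_{\Prob}(\sqrt p/n)=o_{\Prob}(p)$. By Doob's inequality, $\chi_H(r_*)-\chi_H(p)$ is $o_{\Prob}(1)$ times the standard deviation. Changing the centering from $r_*$ back to $p$ adds one term for each proper subgraph $H'$ of $H$ without isolated vertices, including the empty one. This term is $O(n^{v_H-v_{H'}})(r_*-p)^{e_H-e_{H'}}\chi_{H'}(r_*)$, and its size relative to the standard deviation is $O_{\Prob}(n^{(v_H-v_{H'})/2-(e_H-e_{H'})})$. The exponent is negative, because $H$ is connected and has at least two edges.

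In $G(n,m)$, the relation $\sum_eB_e=0$ shows that products of two and three distinct $B_e$ have means $O(pq/N)$ and $O(pq/N^2)$. So the means of our four variables are of smaller order than their standard deviations. By Eq.~(\ref{decomp}), $Q$ and $S(G)-aQ$ are asymptotically independent and normal, with variances $2n\lambda^2$ and $(36/6+4/2)n\lambda^3=8n\lambda^3$, and $\E S(G)\sim n^3p^2q$. For $p\le1/2$ we have $\E S_{\rm out}=O(n)$ and, by Lemma~1, $\Var S_{\rm out}=O(n\lambda)=o(\tau^2)$. For $p>1/2$ the graph is connected outside a negligible event. Finally, the steps of a path are independent, and $a$ varies along it by $O(1/n)$, which affects $\hat{\mathcal R}$ by $o_{\Prob}(\tau)$. \hfill$\square$
\medskip

We can now compute the constants of Theorem~1. The two ends of a uniformly chosen edge have, in the limit, independent Poisson$(c)$ numbers of further neighbors. With probability $\eta^2$ the edge lies outside $\cC$, and these numbers are then independent and Poisson$(\mu)$. Hence $\E S/n\to\frac c2(2c-2\mu\eta^2)=\bar s(c)$. A vertex has degree $k$ and lies in $\cC$ with limiting probability $e^{-c}c^k(1-\eta^k)/k!$. After normalization, this law has variance $c(1+\eta-c\eta)$.

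For the variance of the action we pass through $G(n,c/n)$, with any $c\ne1$. There $\chi_1=\sum_eB_e$ does not vanish. In the expansion of $S(G)$ in the $\chi_H$, it adds the terms $[2np(q-p)+2(n-2)pq]\chi_1-4p\chi_1^2$. The last of these has bounded variance and the $\chi_H$ are orthogonal, so
\[
\E S(G)=n(n-1)(n-2)p^2q,\qquad \Var S(G)/n\to8c^3+2c^2(c+1)^2+8c^3=\Lambda(c).
\]
Let $S'$ be the total action of the components with at most $\log^2n$ vertices. The mean number of components isomorphic to a tree $H$ with $k$ vertices is asymptotically $nt_H(c)$, where $t_H(c)=c^{k-1}e^{-ck}/|\mathrm{Aut}\,H|$. Components with cycles are of lower order. Put $I_1=\sum_Ht_H\,k\,S(H)$ and $I_2=\sum_Ht_H\,S(H)^2$. Given that $k$ specified vertices form a component, the rest is $G(n-k,p)$, whose mean action is lower by $(3c^2+o(1))k$. The mean number of ordered pairs of distinct components of given types, with sizes $k$ and $k'$, is the product of the two means times $1+(c-1)kk'/n+O(n^{-2}\log^Cn)$. Therefore
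\[
\Cov(S(G),S')/n\to I_2-3c^2I_1,\qquad \Var S'/n\to I_2+(c-1)I_1^2 .
\]
For $c<1$ we have $S'=S(G)$ outside a negligible event, so both limits equal $\Lambda(c)$. This gives $I_1=3c^2/(1-c)$ and $I_2=\Lambda(c)+3c^2I_1$. For $c>1$, the identity $t_H(c)=\eta\,t_H(\mu)$ with $\mu<1$ then gives $I_1=I$ and $I_2=\eta\Lambda(\mu)+3\mu^2I$. Here $S=S(G)-S'$ outside a negligible event, so in $G(n,c/n)$
\[
\Var S/n\to\Lambda(c)-I_2+6c^2I_1+(c-1)I_1^2 .
\]
Now condition on the number of edges, whose variance is asymptotically $cn/2$. By Lemma~1, the conditional variance of $S$ contributes $(\gamma^2+o(1))n$, where $\gamma^2$ is the limit of $\Var S/n$ in $G(n,m)$. The proof of that lemma also shows that $\E\nabla_eS$ converges along every sequence with $2m/n\to c$, hence locally uniformly in $c$. Summing over $m$ identifies the limit as $2\bar s'(c)$. So the conditional mean contributes $(2c\,\bar s'(c)^2+o(1))n$, and subtracting it gives the formula for $\gamma^2$ in Eq.~(\ref{constants}).

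The local laws rest on rewirings that leave the vertex sets of all components unchanged. Fix disjoint vertex sets $W,U_1,U_2,D$, each of size $2\lfloor\alpha n\rfloor$, and let $Z$ be the set of remaining vertices. We take $\alpha\le1/100$ so small that $|Z|p\ge1+\epsilon/2$. Put $U=U_1\cup U_2$, and divide $W$ into fixed pairs $\{v_i,w_i\}$. Let $\Gamma$ be the largest component of the graph induced on $Z$, and call a vertex of $W\cup U$ anchored if it has a neighbor in $\Gamma$. If $v_i$ and $w_i$ are both anchored, let $C_i$ be the set of anchored $u\in U$ adjacent to exactly one of them. Otherwise let $C_i$ be empty. For $u\in C_i$, define the coin $\xi_{iu}$ to be $1$ if $u$ is adjacent to $v_i$, and $0$ if it is adjacent to $w_i$.

Let $\cF$ record the sets $C_i$ and all of the graph except the values of the coins. Flipping a coin preserves $\cF$ and the number of edges, so given $\cF$ the coins are independent and fair. All anchored vertices are joined through $\Gamma$. Hence the vertex sets of the components are determined by $\cF$, as are the degrees outside $W$ and the sums $d_{v_i}+d_{w_i}$.

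We call $\cF$ good if three conditions hold: $\Gamma\subset\cC$; at least $bn$ indices $i$ satisfy $|C_i\cap U_1|,|C_i\cap U_2|\ge b\lambda$; and $d_{v_i}+d_{w_i}$ is even for at least one of these indices. Failure to be good is negligible. Indeed, in $G(n,p)$ and outside negligible events, $\Gamma$ has linear size and so lies in $\cC$. Vertices are then anchored independently, with probability at least $b$. Given the anchored vertices, the sizes $|C_i\cap U_1|$ and $|C_i\cap U_2|$ of the anchored pairs are independent binomial variables with means of order $\lambda$. Lastly, the edges to $D$ make each sum $d_{v_i}+d_{w_i}$ even with probability at least $b$, independently. When $\cF$ is good, $S_{\rm out}$ does not depend on the coins.

We need one elementary estimate. Let $\Delta$ be the difference of two independent copies of a binomial variable whose variance is at least $b\lambda$. Then, for every real $\theta$,
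\begin{equation}
\Prob\Big(|\sin\theta\Delta|\ge b\min\big(1,\sqrt\lambda\,|\sin\theta|\big)\Big)\ge b .
\label{spread}
\end{equation}
To see this, let $L$ be the standard deviation of the binomial, rounded up. By the de Moivre--Laplace theorem, or directly when $L$ is bounded, $\Prob(\Delta=k)\ge b/L$ for $|k|\le L$. We may assume $0\le\theta\le\pi/2$. The average of $\sin^2k\theta$ over $|k|\le L$ is at least $bL^2\theta^2$ if $L\theta\le\pi/2$. Otherwise it equals $\frac12-\sin((2L+1)\theta)/((4L+2)\sin\theta)\ge\frac14$. Each term is at most $\min(1,L^2\theta^2)$, so a positive fraction of the terms have this order, and Eq.~(\ref{spread}) follows.

\medskip
\noindent\textbf{Lemma 3.} \emph{Let $f$, with $|f|\le1$, be any function of the degrees and of the vertex sets of the components. For every $K$ and all $|t|\le\pi/2$,}
\begin{equation}
\big|\E[f\,e^{itS}]\big|\le C_K\big(1+|t|\sqrt{n\lambda^3}\big)^{-K}.
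\end{equation}

\noindent\emph{Proof.} Group each $C_i$, in increasing order, into consecutive couples $\{u,u'\}$. Call a couple split if its two coins differ. Condition on a good $\cF$, on which couples are split, and on all coins outside the split couples. The orientations of the split couples are then independent and fair. Reversing one of them preserves all degrees and $f$, and changes $S$ by $\pm2(d_{v_i}-d_{w_i})(d_u-d_{u'})$. These changes add, so up to a negligible term
\begin{equation}
\big|\E[f\,e^{itS}]\big|\le\E\prod|\cos\vartheta|\le\E\exp\Big(-\tfrac12\sum\sin^2\vartheta\Big),\qquad
\vartheta=t(d_{v_i}-d_{w_i})(d_u-d_{u'}),
\label{switch}
\end{equation}
where the product and the sum run over the split couples.

We bound the sum in $G(n,p)$, revealing first all pairs that do not meet $D$. By binomial tail bounds, outside a negligible event there are at least $bn\lambda$ split couples, and each vertex takes part in at most $\lambda\log^2n$ of them. Each degree in $W\cup U$ is now a known number plus the number $\delta_v$ of neighbors in $D$. The $\delta_v$ are independent binomial variables with variance of order $\lambda$.

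Fix a split couple, and view $\vartheta$ as a function of $(\delta_{v_i},\delta_u)$. With independent copies $\tilde\delta_{v_i},\tilde\delta_u$, the alternating sum of the four resulting values of $\vartheta$ is $t(\delta_{v_i}-\tilde\delta_{v_i})(\delta_u-\tilde\delta_u)$. Put $h=\min(1,\lambda|t|)$. By two applications of Eq.~(\ref{spread}), the sine of this sum has modulus at least $bh$ with probability at least $b$. The function $|\sin|$ is subadditive and the four values have the same law, so $\Prob(|\sin\vartheta|\ge bh)\ge b$.

For $t\ne0$, the variable $\sum\min(1,h^{-2}\sin^2\vartheta)$ therefore has mean at least $bn\lambda$. Changing one $\delta_v$ changes it by at most $\lambda\log^2n$. By McDiarmid's bounded differences inequality \cite{McD}, it is below half its mean with probability at most $\exp(-bn/\log^4n)$. So Eq.~(\ref{switch}) is at most $\exp(-b\min(n\lambda,t^2n\lambda^3))$ plus a negligible term, uniformly in $t$. Since $|t|\sqrt{n\lambda^3}\le2n^2$, the lemma follows. \hfill$\square$
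\medskip

\noindent\emph{Proof of Theorem 1.} The degree variance of $\cC$ is a smooth function of $|\cC|/n$, $\sum_{\cC}d_v/n$ and $\sum_{\cC}d_v^2/n$. Let $\nu_n$ be the path average of its values at the means of these variables. Lemma~1, the Cram\'er--Wold device and a first order Taylor expansion give the joint Gaussian limit of $(\cS-\E\cS)/\sqrt n$ and $\sqrt n(\cV-\nu_n)$. Lemma~3 shows that the limiting characteristic function of $(S-\E S)/\sqrt n$ decays, so $\gamma>0$. Since $\cS$ is even, for every fixed $\theta$
\[
\E\big[\mathbf 1_{\cS=s}\,e^{i\theta\sqrt n(\cV-\nu_n)}\big]
=\frac1{\pi\sigma}\int_{-\pi\sigma/2}^{\pi\sigma/2}e^{-iyz}\,
\E\,e^{iy(\cS-\E\cS)/\sigma+i\theta\sqrt n(\cV-\nu_n)}\,dy .
\]
The expectation factorizes over the steps, and Lemma~3 for the first step bounds it by $C(1+|y|)^{-2}$. By dominated convergence, the right side equals $\frac2\sigma[g(z)\E(e^{i\theta Y}\mid X=z)+o(1)]$, uniformly in $s$. The case $\theta=0$ is Eq.~(\ref{gauss}), which forces $z\to0$ at every maximum. Dividing by Eq.~(\ref{gauss}) gives the conditional law. \hfill$\square$
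\medskip

When $\lambda\to\infty$ we have $a\ge\lambda$ and $\tau/\sigma=2\sqrt\lambda/a\to0$. Lemma~3 then leaves a wide range of frequencies uncontrolled, and this is where the bands appear. To resolve them we give $Q$ its own frequency. For $G\sim G(n,m)$ let
\[
\Phi=t(S-aQ)+\omega Q,\qquad \psi(t,\omega)=\E\,e^{i\Phi}.
\]

\noindent\textbf{Lemma 4.} \emph{Let $\lambda\to\infty$. For $|t|\le\pi/2$ and all real $\omega$,}
\begin{equation}
|\psi(t,\omega)|\le C\,(1+|t|\tau)^{-2}\,(1+\sigma_Q|\sin2\omega|)^{-2}.
\label{dominate}
\end{equation}
\emph{For each fixed $L$, $\psi(t,\omega)\to0$ uniformly over $|t|\le L/\tau$ and $\omega$ within $L/\sigma_Q$ of an odd multiple of $\pi/2$.}
\medskip

\noindent\emph{Proof.} Condition on a good $\cF$ and put $y_i=\sum_{u\in C_i}\xi_{iu}$. Up to constants, $d_{v_i}$ is $y_i$ and $d_{w_i}$ is $-y_i$. In $S(G)=\sum_vd_v^3-2\sum_{uv\in E}d_ud_v$ the terms $y_i^3$ therefore cancel, and $S$ is a quadratic polynomial in the coins. Its quadratic part is
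\[
\sum_i\Big[\big(3d_{v_i}+3d_{w_i}+2A_{v_iw_i}\big)y_i^2-4y_i\sum_{u\in C_i}d_u\xi_{iu}\Big]-2\sum_{i<j}J_{ij}y_iy_j,
\]
where $J_{ij}=A_{v_iv_j}-A_{v_iw_j}-A_{w_iv_j}+A_{w_iw_j}$. The quadratic part of $Q$ is $2\sum_iy_i^2$.

We now decouple, as in \cite{Berkowitz,SS}. Take independent copies $\tilde\xi_{iu'}$ of the coins with $u'\in U_2$, and put $\varepsilon_{iu'}=\xi_{iu'}-\tilde\xi_{iu'}$ and $\Delta_i=\sum_{u'\in C_i\cap U_2}\varepsilon_{iu'}$. The difference of the two resulting values of $\Phi$ is affine in the coins $\xi_{iu}$ with $u\in U_1$. Using $2m/n-a=-q$, we find that the coefficient of $\xi_{iu}$ is $4\omega\Delta_i+t\rho_{iu}$, where
\[
\rho_{iu}=\sum_{u'\in C_i\cap U_2}\big[6(\phi_{v_i}+\phi_{w_i})-4(\phi_u+\phi_{u'})+4A_{v_iw_i}-4q\big]\varepsilon_{iu'}-2\sum_{j\ne i}J_{ij}\Delta_j .
\]
The Cauchy--Schwarz inequality and the bound $\sin^2(x+y)\ge\frac12\sin^2x-y^2$ give
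\begin{equation}
\big|\E[e^{i\Phi}\mid\cF]\big|^2
\le\E\Big[\prod_{i,u}\big|\cos(2\omega\Delta_i+t\rho_{iu}/2)\big|\ \Big|\ \cF\Big]
\le\E\Big[\min\big(1,e^{-\Sigma_1/4+t^2\Sigma_2/8}\big)\ \Big|\ \cF\Big].
\label{decouple}
\end{equation}
Here $u$ runs over $C_i\cap U_1$, $\Sigma_1=\sum_{i,u}\sin^2(2\omega\Delta_i)$ and $\Sigma_2=\sum_{i,u}\rho_{iu}^2$.

Given $\cF$, the $\Delta_i$ are independent, and Eq.~(\ref{spread}) applies to at least $bn$ of them. So, except with probability $e^{-bn}$,
\[
\Sigma_1\ge\beta:=bn\lambda\min(1,\lambda\sin^22\omega).
\]

Next we show that the $L^K$ norm of $\Sigma_2$ is at most $C_K\tau^2$. By the inequalities of Khintchine and Minkowski, its conditional $L^K$ norm given $\cF$ is at most
\[
C_K\sum_i|C_i|\Big[\,|C_i|\big(1+(\phi_{v_i}+\phi_{w_i})^2\big)+\sum_{u\in C_i}\phi_u^2+\sum_{j\ne i}J_{ij}^2|C_j|\Big].
\]
Enlarge the sets $C_i$ by dropping the anchoring conditions. The expression then depends only on the pairs that meet $W\cup U$. By Eq.~(\ref{transfer}) we may estimate its moments in $G(n,p)$, with $\phi_v=d_v-(n-1)p$. There each of $|C_i|$, $\phi_v^2$ and $\sum_jJ_{ij}^2$ has all $L^K$ norms $O(\lambda)$, since $\Prob(J_{ij}\ne0)\le Cpq$. Conditioning on $C_i$ affects only two pairs at each $u\in U$, and the $J_{ij}$ are independent of the $C_j$. So the bracket has norms $O(\lambda^2)$, and H\"older's inequality gives the bound $C_Kn\lambda^3$.

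Let $x=\sigma_Q|\sin2\omega|$ and suppose $x\ge1$. Since $x\le Cn\lambda$, we have $\beta\ge bx$. By Eq.~(\ref{decouple}) and Markov's inequality for the event $t^2\Sigma_2>\beta$, up to a negligible term,
\[
|\psi|^2\le e^{-\beta/8}+C(t^2\tau^2/\beta)^8 .
\]
Hence $|\psi|\le C(1+|t|\tau)^8(1+x)^{-4}$, and this is trivially true for $x<1$. Lemma~3 with $f=e^{i(\omega-at)Q}$ gives $|\psi|\le C(1+|t|\tau)^{-12}$. The geometric mean of these two bounds is Eq.~(\ref{dominate}).

For the last claim, flip the first coin that belongs to a pair with $d_{v_i}+d_{w_i}$ even. On the event that $\cF$ is good, this is a measure preserving involution. It changes $Q$ by twice the odd number $1\pm(d_{v_i}-d_{w_i})$. By Bernstein's inequality, $\max_v|\phi_v|\le\sqrt\lambda\log n$ with probability $1-o(1)$. Since $\sum_u|B_{uv}|\le2\lambda+|\phi_v|$, Eq.~(\ref{cubic}) shows that the flip then changes $S-aQ$ by $O(\lambda^{3/2}\log^2n)$. In the stated range of frequencies it thus changes $\Phi$ by $\pi+O(n^{-1/2}\log^2n)$ modulo $2\pi$. Therefore $\psi=-\psi+o(1)$. \hfill$\square$
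\medskip

\noindent\emph{Proof of Theorem 2.} The mean and the central limit theorem follow from Lemma~2, because $\tau=o(\sigma)$. For fixed $\theta$,
\[
\E\big[\mathbf 1_{\cS=s}\,e^{i\theta\hat\cQ/\sigma_Q}\big]=\frac1\pi\int_{-\pi/2}^{\pi/2}\E\,e^{it(\cS-s)+i\theta\hat\cQ/\sigma_Q}\,dt .
\]
Since the steps are independent, the integrand has modulus at most $|\psi(t,at+\theta/\sigma_Q)|$. Divide the range of integration into windows
\[
t=\frac{\pi j}a+\frac y\sigma,\qquad j\in\tfrac12\mathbb Z,\qquad |y|\le\frac{\pi\sigma_Q}4 .
\]
In window $j$ we have $|t|\ge\pi|j|/(2a)$, and Eq.~(\ref{dominate}) bounds the integrand by $C(1+|j|\tau/a)^{-2}(1+|y|)^{-2}$. So the part with $|j|\tau/a>L$ or $|y|>L$ contributes at most $C\Theta_*/(L\sigma)$.

The remaining part consists of $O(L\Theta_*)$ intervals, each of length $2L/\sigma$. For half-integer $j$ the integrand tends to zero uniformly, by the last claim of Lemma~4. For integer $j$ we have $e^{i\pi j\cM}=1$. Since $\cS=a\cM+\zeta+\hat{\mathcal R}$, the integrand then equals
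\[
e^{-i\pi j(s-\zeta)/a}\,e^{-iyz}\,\E\,e^{i(y+\theta)\hat\cQ/\sigma_Q+it\hat{\mathcal R}} .
\]
By Lemma~2 and $\tau=o(\sigma)$, the last expectation is $\exp(-(y+\theta)^2/2-\pi^2j^2\tau^2/(2a^2))+o(1)$, uniformly. We integrate over $y$, sum over $j$, and let $n\to\infty$ and then $L\to\infty$. The result is
\begin{equation}
\E\big[\mathbf 1_{\cS=s}\,e^{i\theta\hat\cQ/\sigma_Q}\big]=\frac2\sigma\big[e^{i\theta z}g(z)\Theta(s)+o(\Theta_*)\big],
\label{joint}
\end{equation}
uniformly in $s$. The case $\theta=0$ is Eq.~(\ref{main}).

The peaks of $\Theta$ have spacing $2a=o(\sigma)$, and $|\Theta'|\le C\Theta_*/\tau=o(\Theta_*)$. So there is an even $s$ with $z\to0$ and $\Theta(s)\sim\Theta_*$. By Eq.~(\ref{main}), every most degenerate value must have these two properties, which gives its probability. Dividing Eq.~(\ref{joint}) by this probability shows that the conditional characteristic function of $\hat\cQ/\sigma_Q$ tends to one.

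It follows also that Eq.~(\ref{gauss}) holds exactly when $\Theta_*\to1$, that is, when $\tau/a\to\infty$. For $p\le1/2$ the ratio $\tau^2/a^2$ is of order $n\lambda$ and diverges. For $p>1/2$ it is of order $(N-m)^3/n^4$. This proves the threshold. \hfill$\square$
\medskip

We note that in Theorem~2 both the mean and the width of the action are proportional to $p^2q$ to leading order. They are largest at $p=2/3$, which locates the reversal of the growth of the action anticipated in \cite{KA}. Our theorems are asymptotic and give no rate of convergence. They do not cover the critical case $2m/n\to1$, to which the sparsest example of \cite{KA} belongs, or graphs with only $O(n)$ missing edges.

To conclude, we have determined the degeneracy of the action for every supercritical mean degree, and for all higher densities as long as the number of missing edges is much larger than $n$. In sparse graphs the degeneracies follow a Gaussian with explicit parameters, and the degree variance of the most degenerate paths is normally distributed around its ensemble value. In denser graphs the most degenerate action fixes the degree variance to leading order in its fluctuations. The pointwise Gaussian law ends when the number of missing edges falls to order $n^{4/3}$, where the action begins to split into bands. It would be interesting to extend these results to the critical window, and to evolutions whose length grows with the size of the graph.

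\end{document}
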